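# Dynamical stability of elastic phase boundaries: a classification for Hadamard materials, and the role of quasiconvexity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give necessary and sufficient conditions for weak and uniform Lopatinskiĭ stability of planar phase boundaries in Hadamard materials. The dimension, the volumetric energy and the end states are arbitrary. The boundary may be static, or it may move at any speed for which the steady problem is elliptic. We also prove that, in any hyperelastic material, a static phase boundary is weakly stable if the energy is quasiconvex at one of its end states.

## 1. Known results and what is new

Freistühler and Plaza [FP] reduced the multidimensional stability of subsonic elastic phase boundaries to the study of a Lopatinskiĭ determinant. Plaza [P] evaluated it numerically for a martensite twin. Related analyses exist for antiplane shear [Fr], for fluids [B], and for classical shocks in Hadamard materials [PV].

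Hadamard materials have the energy
$$W(F)=\tfrac{\mu}{2}|F|^2+h(J),\qquad J=\det F,\quad \mu>0. \tag{1}$$
To my knowledge, the best result on their phase boundaries is due to Freistühler, Morales, Plaza and Vallejo [FMPV, Theorems 6.4 and 6.6]. They take $d=2$, $h(J)=((J-J_0)^2-1)^2/(4J_0)$, and the static diagonal boundary with $J_\pm=J_0\pm1/\sqrt3$. At these states $h''=0$, so pressure and shear waves have the same speed. Put
$$\mu_*=\tfrac23\sqrt{1+1/(3J_0^2)}.$$
They prove strong instability for $\mu<\mu_*$, weak stability for $\mu\ge\mu_*$, and uniform stability for $\mu>\mu_*$ under dissipative kinetics. They note that no formal connection between variational and dynamical stability has been established, and they announce further work on it.

This paper adds the following.

1. **A classification** for every $h$ and every $d\ge2$, including oblique and moving boundaries (Theorem 1). On the whole jump set, weak stability is one explicit inequality (Corollary 2).
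2. **Phenomena absent from [FMPV].** Uniform stability never holds for $d\ge3$. For $d=2$ it also fails on two explicit exceptional sets. A moving boundary can be weakly stable under the Maxwell rule and strongly unstable under arbitrarily small dissipation.
3. **Variational stability implies dynamical stability.** For Hadamard materials, the algebraic conditions of Grabovsky and Truskinovsky [GT2] suffice (Corollary 2). For arbitrary $W$, quasiconvexity at one end state suffices (Theorem 3).

Several ideas come from earlier work. Serre [S] related the Lopatinskiĭ condition to convexity of the energy for variational problems with a fixed boundary. Impedance matrices were used for static two-phase stability by Fu and Freidin [FF]. Second variations at interfaces go back to Grinfeld; see [GKT]. Our instability argument follows the Kelvin–Tait–Chetaev principle; see [KM]. The last step in the proof of Theorem 3 is a variant of the main theorem of [GT1], which assumes quasiconvexity at both states.

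## 2. Setting and results

### Normal modes

Consider $y_{tt}=\operatorname{div}\sigma(\nabla y)$ in $\mathbb R^d$, $d\geq2$, where $\sigma=DW$ and $W\in C^2(\{\det F>0\})$. Put $C=D^2W$ and let $N(k)u=(C(u\otimes k))k$ be the acoustic tensor. We write $[f]=f_+-f_-$ and $\langle f\rangle=(f_++f_-)/2$. Dot products are bilinear.

A planar phase boundary with normal $n=e_1$ and speed $s$ is a motion $y=F_\pm\mathbf x+v_\pm t$ on $\pm(x_1-st)>0$ such that
$$[F]=a\otimes n\ne0,\quad [v]=-sa,\quad [\sigma]n=s^2a,\quad \mathscr F:=[W]-\langle\sigma\rangle:[F]=K(s).$$
Here $K$ is the kinetic function, and we assume $\varepsilon:=K'(s)\ge0$. The Maxwell rule is $K\equiv0$. At $s=0$, every Abeyaratne–Knowles rule in the sense of [FMPV] has the same linearization as such a rule with $\varepsilon>0$.

We always assume that the steady problem is elliptic:
$$N_\pm(k)>s^2(k\cdot n)^2\,\mathrm{Id}\qquad\text{for all }k\in\mathbb R^d\setminus\{0\}. \tag{H}$$
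For $s=0$ this is the strict Legendre–Hadamard condition.

Let $\xi\perp n$ and $x=x_1-st$. Perturb $y$ by $e^{\lambda t+i\xi\cdot\mathbf x}u(x)$ and the position of the interface by $e^{\lambda t+i\xi\cdot\mathbf x}\phi$. Set
$$\nabla u=u'\otimes n+iu\otimes\xi,\qquad T=(C\nabla u)n+s(\lambda u-su'),\qquad \beta=s\lambda a+i[\sigma]\xi .$$
The linearized equations are
$$T'=\lambda(\lambda u-su')-i(C\nabla u)\xi\qquad(x\neq0), \tag{2}$$
$$[u]=-a\phi,\qquad [T]=\beta\phi,\qquad \beta\cdot\langle u\rangle-a\cdot\langle T\rangle=\varepsilon\lambda\phi. \tag{3}$$
The conditions (3) express continuity of $y$, balance of momentum, and the kinetic rule. For the last one, note that $\delta\mathscr F=[\sigma]:\langle\nabla u\rangle-a\cdot\langle C\nabla u\rangle n$.

For $\operatorname{Re}\lambda>0$, the Cauchy data $(u,T)(0^\pm)$ of decaying solutions of (2) form $d$-dimensional spaces $\mathbb E_\pm$. The determinant of (3) on $\mathbb E_+\times\mathbb E_-\times\mathbb C$ is the reduced Lopatinskiĭ determinant of [FP].

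The boundary is *weakly stable* if this determinant has no zero with $\operatorname{Re}\lambda>0$, and *strongly unstable* otherwise. It is *uniformly stable* if, after continuous extension of $\mathbb E_\pm$, there is no zero with $\operatorname{Re}\lambda\ge0$ and $(\lambda,\xi)\ne0$. As in [FMPV], "stability" always refers to these conditions.

### Parameters for Hadamard materials

For (1) we have $\sigma=\mu F+h'\operatorname{Cof}F$. The vector $c=(\operatorname{Cof}F_\pm)n$ is the same on both sides. Put
$$\theta=|c|^2,\qquad \hat c=c/|c|,\qquad m=\mu-s^2,\qquad \kappa_\pm=\theta h''(J_\pm)/m .$$
By (H), $m>0$ and $\kappa_\pm>-1$. The jump conditions give $ma+[h']c=0$ and $[J]=c\cdot a$. Hence
$$a=\alpha\hat c,\qquad \alpha=[J]/\sqrt\theta\neq0,\qquad \sqrt\theta\,[h']=-m\alpha. \tag{4}$$

Define $p=p(\xi)\in\mathbb R$ and $q=q(\xi)\perp c$ by $(\operatorname{Cof}F_-)\xi=pc+J_-q$. Then $F_-^\top q=\xi-pn$. Also $F_+^\top q=F_-^\top q$, because $q\perp a$. Therefore
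$$(\operatorname{Cof}F_\pm)\xi=pc+J_\pm q .$$
Put $r_\pm=J_\pm|q|/\sqrt\theta$. For $\xi\neq0$ these numbers are positive and distinct.

The eigenvalues of $N(k)$ are $\mu|k|^2$ and $\mu|k|^2+h''|(\operatorname{Cof}F)k|^2$. Thus (H) says that $m>0$ and
$$\eta^2+\mu|\xi|^2/m+\kappa_\pm\big((\eta+p)^2+r_\pm^2\big)>0\qquad\text{for real }(\eta,\xi)\ne0. \tag{5}$$

Call the boundary *principal* if $p\equiv0$. Since $a\cdot[\sigma]\xi=[h'][J]p$, all boundaries in the jump set of [GT2], where $[\sigma]^\top a=0$, are principal. If $s=0$, or $p\equiv0$, or $h''(J_\pm)\ge0$, then (H) is exactly hyperbolicity together with the usual subsonic condition $N_\pm(n)>s^2\,\mathrm{Id}$. In the remaining cases (H) can be more restrictive.

Define
$$\omega=ip-\frac{s\lambda}{m},\qquad \gamma^2=\frac{\mu}{m^2}\big(\lambda^2+m|\xi|^2\big),\qquad R_\pm^2=(1+\kappa_\pm)(\gamma^2+\kappa_\pm r_\pm^2)-\kappa_\pm\omega^2 .$$
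The roots have positive real part for $\operatorname{Re}\lambda>0$ and are extended by continuity (see Section 4). Further, let
$$\zeta_\pm=\frac{\kappa_\pm}{\gamma+R_\pm},\qquad g=\gamma^2-\omega^2,\qquad G=g-r_+r_-,\qquad S_0=2\gamma^2+2\omega^2-r_+^2-r_-^2,$$
with $\zeta_\pm\equiv0$ if $\kappa_\pm=0$. The stability function is
$$\boxed{S(\lambda,\xi)=S_0\,(1-g\zeta_+\zeta_-)+2\gamma G\,(\zeta_++\zeta_-+2\gamma\zeta_+\zeta_-).} \tag{6}$$

For $\xi\ne0$, let $I(\xi)$ be the set of $\tau\in\mathbb R$ such that $\gamma^2,R_+^2,R_-^2\ge0$ at $\lambda=i\tau$. It is a compact interval with $0$ in its interior, and $S(i\tau,\xi)$ is real on it.

### Results

**Theorem 1.** Let $W$ be given by (1), with any $h\in C^2$ and any $d\ge2$. Consider a phase boundary satisfying (H).

**(a)** Suppose that $\varepsilon>0$, or $s=0$, or $p\equiv0$. The boundary is weakly stable if and only if $S(0,\xi)\ge0$ for every unit $\xi\perp n$.

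**(b)** Suppose that $\varepsilon=0$. The boundary is weakly stable if and only if $\max_{\tau\in I(\xi)}S(i\tau,\xi)\ge0$ for every unit $\xi\perp n$.

**(c)** The boundary is uniformly stable if and only if $d=2$, $\varepsilon>0$, and, for $\xi=e_2$, we have $S(0,\xi)>0$ and neither of the following holds.

- **(E1)** There is $\tau\in I(\xi)\setminus\{0\}$ with $s\tau=mp$ such that, at $\lambda=i\tau$, we have $\gamma>0$ and
$$\gamma^2-r_\mp^2+[r]^2\chi_\pm=0\quad\text{for both signs},\qquad \chi_\pm:=\frac{\kappa_\pm\gamma}{(1+\kappa_\pm)\gamma+R_\pm}.$$
- **(E2)** Both $\kappa_\pm$ are positive and, for $P=p+s/\sqrt m$ or $P=p-s/\sqrt m$,
$$\kappa_+\kappa_-P^4=\big(P^2+(1+\kappa_+)r_+^2\big)\big(P^2+(1+\kappa_-)r_-^2\big).$$

For a principal boundary, let $\theta'_\pm$ be the maximum of $|(\operatorname{Cof}F_\pm)\xi|^2$ over unit $\xi\perp n$. Put
$$\rho_\pm=\sqrt{\Big(1-\frac{s^2}{\mu}\Big)\frac{\theta'_\pm}{\theta}},\qquad \hat\nu_\pm=\sqrt{\frac{1+\kappa_\pm\rho_\pm^2}{1+\kappa_\pm}},$$
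$$\Sigma=2-\rho_+^2-\rho_-^2+(\rho_+-\rho_-)^2\sum_\pm\frac{\kappa_\pm}{(1+\kappa_\pm)(1+\hat\nu_\pm)} .$$

**Corollary 2.** Let the boundary be principal.

**(a)** For every $\varepsilon\ge0$, it is weakly stable if and only if $\Sigma\ge0$.

**(b)** Suppose that $d=2$, $s=0$, $\varepsilon>0$, and $h''(\max J_\pm)\ge0$. Then it is uniformly stable if and only if $\Sigma>0$.

**(c)** If $s=0$, then $\Sigma>0$ follows from the generalized Legendre–Hadamard conditions of [GT2] (see [FMPV, Appendix B]):
$$\theta'_\pm\le\theta,\qquad \frac{\mu}{\theta'_\pm}\ge\frac{\big(h''(J_\pm)+\mu\theta^{-1}J_\mp/J_\pm\big)^2}{\mu\theta^{-1}+h''(J_\pm)}-h''(J_\pm). \tag{7}$$

For the boundary in [FMPV], $\kappa_\pm=0$ and $\rho_\pm=2J_\pm/(3\mu J_0)$. Hence $\Sigma=2(1-\mu_*^2/\mu^2)$, and we recover both of their main theorems.

Recall that $W$ is *quasiconvex at* $F$ if $\int(W(F+\nabla\varphi)-W(F))\ge0$ for all $\varphi\in C_c^\infty$ with $\det(F+\nabla\varphi)>0$.

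**Theorem 3.** Let $W\in C^2$ be arbitrary. Consider a static phase boundary with $\mathscr F=0$ satisfying (H), and any $\varepsilon\ge0$.

**(a)** It is weakly stable if and only if the second variation $Q$, defined in (8), is nonnegative for every $\xi$. In particular, weak stability does not depend on $\varepsilon$.

**(b)** It is weakly stable if $W$ is quasiconvex at $F_+$ or at $F_-$.

For example, every twin between two global minimizers of $W$ satisfying (H) is weakly stable.

## 3. Energy identities

In this section $W$ is arbitrary. Let $\mathcal H$ be the space of $u\in H^1(\mathbb R\setminus\{0\};\mathbb C^d)$ with $[u]\in\mathbb Ca$, and define $\phi$ by $[u]=-a\phi$. Let $\mathcal H_0$ be the subspace with zero traces. Write $\|\cdot\|$ for the $L^2$ norm. Define the real forms
$$Q(u)=\int\big(C\nabla u:\overline{\nabla u}-s^2|u'|^2\big)dx+2\operatorname{Re}\big(i\phi\,[\sigma]\xi\cdot\langle\bar u\rangle\big), \tag{8}$$
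$$\Gamma(u)=2s\operatorname{Im}\Big(\int u\cdot\bar u'\,dx+\phi\,a\cdot\langle\bar u\rangle\Big),$$
and put
$$B^0_\lambda(u)=\lambda^2\|u\|^2+i\lambda\Gamma(u)+Q(u),\qquad B_\lambda(u)=B_\lambda^0(u)+\varepsilon\lambda|\phi|^2 .$$

If $u\in\mathcal H$ solves (2), then $\int(T\cdot\bar u)'=-[T\cdot\bar u]$ gives
$$B_\lambda(u)=(\beta\phi-[T])\cdot\langle\bar u\rangle+\bar\phi\,\big(\varepsilon\lambda\phi-\beta\cdot\langle u\rangle+a\cdot\langle T\rangle\big). \tag{9}$$
So $B_\lambda(u)=0$ for every solution of (2)–(3) in $\mathcal H$.

For all $u\in\mathcal H$ and $\tau\in\mathbb R$, direct expansion gives
$$\operatorname{Re}\big(\bar\lambda B_\lambda(u)\big)=\operatorname{Re}\lambda\,\big(|\lambda|^2\|u\|^2+Q(u)\big)+\varepsilon|\lambda\phi|^2, \tag{10}$$
$$\operatorname{Re}\big(\overline{(\lambda-i\tau)}\,B^0_\lambda(u)\big)=\operatorname{Re}\lambda\,\big(|\lambda-i\tau|^2\|u\|^2+B^0_{i\tau}(u)\big). \tag{11}$$

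For $\xi=0$ we have $Q\ge0$ by (H), so (10) excludes unstable modes.

For $\xi\ne0$, Plancherel's theorem and (H) show that $Q$ is coercive on $\mathcal H_0$. Split $u$ into an element of $\mathcal H_0$ and a fixed linear extension of its traces. This shows that $Q$ is weakly lower semicontinuous on $\mathcal H$ and that, for some $c_0=c_0(\xi)>0$,
$$Q(u)\ge c_0\|u\|_{H^1}^2-c_0^{-1}\big(|u(0^+)|^2+|u(0^-)|^2\big). \tag{12}$$

## 4. The Lopatinskiĭ determinant

In Sections 4–7 the energy is (1). We omit the index $\pm$ when working in one phase.

**Branches.** The function $R^2$ is quadratic in $\lambda$, with leading coefficient $(\mu+\kappa m)/m^2>0$. It is real on $i\mathbb R$. For $\xi\ne0$ it is positive at $\lambda=0$, because the quadratic in $\eta$ in (5) has negative discriminant. Hence
$$R=m^{-1}\sqrt{\mu+\kappa m}\,\sqrt{\lambda-i\tau_1}\,\sqrt{\lambda-i\tau_2},\qquad \tau_1<0<\tau_2,$$
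with principal roots. For $\xi=0$ the same formula holds with $\tau_1=\tau_2=0$.

Thus $R$ is continuous in $(\lambda,\xi)$ for $\operatorname{Re}\lambda\ge0$. At $\lambda=i\tau$, either $R\ge0$, or $R$ is purely imaginary and $\operatorname{Im}R$ has the sign of $\tau$. The same holds for $\gamma$, which is the case $\kappa=0$.

It follows that $\gamma+R=0$ forces $\gamma=R=0$ and $\lambda\in i\mathbb R$. For $(\lambda,\xi)\neq0$, this forces $\kappa=0$. So $\zeta_\pm$ are continuous for $(\lambda,\xi)\ne0$.

**Reduction.** Let $\hat q=q/|q|$. If $\xi=0$, take any unit $\hat q\perp c$. Write
$$u=e^{-s\lambda x/m}\big(U_1\hat c-iU_2\hat q+U_\perp\big),\qquad U_\perp\perp\hat c,\hat q .$$
Call $u$ *in-plane* if $U_\perp=0$. Put
$$U=(U_1,U_2),\qquad D=U_1'+\omega U_1+rU_2,\qquad \Theta=(U_1'+\kappa D,\;U_2').$$
With $A=\operatorname{Cof}F$,
$$CH=\mu H+h''(A:H)A+\frac{h'}{J}\big((A:H)A-AH^\top A\big).$$
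The last term does not contribute to the acoustic tensor. Equation (2) becomes
$$-U_1''+\gamma^2U_1=\kappa(D'+\omega D),\qquad -U_2''+\gamma^2U_2=-\kappa rD,\qquad U_\perp''=\gamma^2U_\perp. \tag{13}$$
At $x=0^\pm$,
$$T\cdot\hat c=m\Theta_1+h'\sqrt\theta|q|U_2,\qquad iT\cdot\hat q=m\Theta_2+h'\sqrt\theta|q|U_1,\qquad T_\perp=mU_\perp'. \tag{14}$$

**Lemma 4.** The spaces $\mathbb E_\pm$ are given by $U_\perp'=\mp\gamma U_\perp$ and
$$-\Theta=\gamma U+\zeta_+\big((\gamma-\omega)U_1-r_+U_2\big)\,(\gamma+\omega,\,-r_+)\quad\text{at }0^+,$$
$$\Theta=\gamma U+\zeta_-\big((\gamma+\omega)U_1+r_-U_2\big)\,(\gamma-\omega,\;r_-)\quad\text{at }0^- .$$
In particular they extend continuously to $\operatorname{Re}\lambda\ge0$, $(\lambda,\xi)\neq0$.

*Proof.* Take $x>0$ and $\operatorname{Re}\lambda>0$. The characteristic exponents of (13) are $\pm\gamma$ and $(-\kappa\omega\pm R)/(1+\kappa)$. By hyperbolicity, the corresponding exponents of $u$ are never imaginary. At $\xi=0$ they equal
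$$\frac{(-s\pm\sqrt\mu)\lambda}{m},\qquad \frac{(-s\pm\sqrt{\mu+\kappa m})\lambda}{m(1+\kappa)} .$$
By continuity, the lower signs are the ones that give decaying $u$.

Put $\nu=(R+\kappa\omega)/(1+\kappa)$. Then $\gamma+\nu\ne0$, since $\gamma$ belongs to a growing mode and $-\nu$ to a decaying one. From (13),
$$-D''+\gamma^2D-\kappa(\partial_x+\omega)^2D+\kappa r^2D=0,$$
so $D=D(0)e^{-\nu x}$ for decaying $u$.

Let $f=-\kappa D(0)/(\gamma+\nu)$. Factor $\gamma^2-\partial_x^2=(\gamma-\partial_x)(\gamma+\partial_x)$ in (13) and discard the growing solution. At $x=0$ this gives
$$U_1'=-\gamma U_1+(\nu-\omega)f,\qquad U_2'=-\gamma U_2+rf .$$
Hence $-\Theta=\gamma U+f(\gamma+\omega,-r)$. Substituting $U_1'$ into the definition of $D$ gives
$$(\gamma+R)f=\kappa\big((\gamma-\omega)U_1-rU_2\big).$$
This proves the first formula. The second follows from the symmetry $(x,U_1,\omega)\mapsto(-x,-U_1,-\omega)$. ∎

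The condition $[u]=-a\phi$ says that $U_2$ and $U_\perp$ are continuous and that $\phi=-[U_1]/\alpha$. Define the trace vector
$$V=(b_+,b_-,w)=\big(U_1(0^+),\,U_1(0^-),\,U_2(0)\big).$$
Introduce
$$M_0=\begin{pmatrix}\gamma&-\omega&-r_-\\ \omega&\gamma&r_+\\ -r_-&r_+&2\gamma\end{pmatrix},\qquad l_+=\begin{pmatrix}\gamma-\omega\\0\\-r_+\end{pmatrix},\qquad l_-=\begin{pmatrix}0\\ \gamma+\omega\\ r_-\end{pmatrix}.$$
Let $\tilde l_\pm$ be $l_\pm$ with $\omega$ replaced by $-\omega$. With $\hat\varepsilon=\varepsilon/(m\alpha^2)$, put
$$M=M_0+\sum_\pm\zeta_\pm\tilde l_\pm l_\pm^\top,\qquad M_\varepsilon=M+\hat\varepsilon\lambda\,(1,-1,0)^\top(1,-1,0).$$
The symbol $M_0$ always denotes the displayed matrix; when $\varepsilon=0$ we write $M$ for $M_\varepsilon$.

**Proposition 5.** Up to a nonvanishing factor, the Lopatinskiĭ determinant is $\gamma^{d-2}\det M_\varepsilon$. For an in-plane solution $u\in\mathcal H$ of (2) with data in $\mathbb E_\pm$,
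$$B_\lambda(u)=m\,V^*M_\varepsilon V. \tag{15}$$
Moreover,
$$\det M=\gamma S, \tag{16}$$
as a polynomial identity in $\gamma,\omega,r_\pm,\zeta_\pm$.

*Proof.* By Lemma 4, the components of $Y=M_\varepsilon V$ are
$$\begin{aligned}Y_1&=-\Theta_1^+-\omega b_--r_-w+\hat\varepsilon\lambda[b],\\ Y_2&=\Theta_1^-+\omega b_++r_+w-\hat\varepsilon\lambda[b],\\ Y_3&=-[\Theta_2]-r_-b_++r_+b_- .\end{aligned} \tag{17}$$
By (4), $\beta=-m\alpha\omega\hat c+i[Jh']q$. Use (4), (14), and the identity
$$[h'b]-\frac{[Jh'][b]}{[J]}=\frac{[h']}{[J]}(J_+b_--J_-b_+).$$
They give
$$(\beta\phi-[T])\cdot\hat c=m(Y_1+Y_2),\qquad i(\beta\phi-[T])\cdot\hat q=mY_3,$$
$$\varepsilon\lambda\phi-\beta\cdot\langle u\rangle+a\cdot\langle T\rangle=\tfrac12m\alpha(Y_2-Y_1).$$
The remaining $d-2$ conditions are $2m\gamma U_\perp(0)=0$. This proves the first assertion, and (9) gives (15).

For (16), use the expansion
$$\det M=\det M_0+\sum_\pm\zeta_\pm\,l_\pm^\top(\operatorname{adj}M_0)\tilde l_\pm+\zeta_+\zeta_-\,(\tilde l_+\times\tilde l_-)^\top M_0(l_+\times l_-).$$
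Computing cofactors gives $\det M_0=\gamma S_0$ and $l_\pm^\top(\operatorname{adj}M_0)\tilde l_\pm=2\gamma^2G$.

With $z=\gamma+\omega$ and $\tilde z=\gamma-\omega$, we have
$$\tilde l_+\times\tilde l_-=(r_+\tilde z,\,-r_-z,\,g),\qquad M_0(l_+\times l_-)=\gamma\,(r_+z-r_-\tilde z,\;r_+z-r_-\tilde z,\;2G).$$
Their product is
$$\gamma\big(g(r_+^2+r_-^2)+2g^2-4\gamma^2r_+r_-\big)=\gamma(4\gamma^2G-gS_0).$$
Adding the terms gives (16). ∎

As a check, for $\kappa_\pm=\omega=0$ we get $\det M_\varepsilon=\gamma S_0+\hat\varepsilon\lambda(4\gamma^2-[r]^2)$. For the boundary of [FMPV], this equals $-\frac12\widehat\Delta$ in their Lemma 6.1.

We record two consequences. First, by homogeneity and continuity, for fixed $\xi$,
$$\lambda^{-1}M_\varepsilon(\lambda,\xi)\to M_\varepsilon(1,0)\qquad(|\lambda|\to\infty,\ \operatorname{Re}\lambda\ge0). \tag{18}$$
The limit is a real matrix. Its symmetric part is positive definite by (10) and (15).

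Second, let $\xi\neq0$. By (10), (12) and (15) with $\varepsilon=0$, we have $\operatorname{Re}(\bar\lambda V^*MV)\ge-\mathrm{const}\cdot\operatorname{Re}\lambda\,|V|^2$. Passing to the limit,
$$\operatorname{Re}(\bar\lambda\,V^*MV)\ge0\qquad(\lambda\in i\mathbb R). \tag{19}$$
Hence, for $\varepsilon>0$ and $\lambda\in i\mathbb R\setminus\{0\}$,
$$M_\varepsilon V=0\iff MV=0\ \text{ and }\ b_+=b_- . \tag{20}$$

## 5. The imaginary axis

In this section $\xi\ne0$ and $\lambda=i\tau$. Then $\omega=iP$ with $P=p-s\tau/m$, and
$$2G-S_0=4P^2+[r]^2>0. \tag{21}$$
If $\gamma$ is real, then $M_0$ is Hermitian and
$$V^*MV=V^*M_0V+\sum_\pm\zeta_\pm|l_\pm\cdot V|^2. \tag{22}$$
So $M$ is Hermitian for $\tau\in I(\xi)$. If $\gamma>0$ and $R\ge0$, then
$$1+\gamma\zeta=\frac{(1+\kappa)\gamma+R}{\gamma+R}>0,\qquad \chi=\frac{\gamma\zeta}{1+\gamma\zeta}<1.$$

**Lemma 6.** If $\tau\in I(\xi)$, then $B^0_{i\tau}(u)\ge mV^*M(i\tau)V$ for all in-plane $u\in\mathcal H$.

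*Proof.* The bulk symbol of $B^0_{i\tau}$ is $N(\eta n+\xi)-(\tau-s\eta)^2\,\mathrm{Id}$. With $\tilde\eta=\eta+s\tau/m$, its eigenvalues are
$$m(\tilde\eta^2+\gamma^2)\qquad\text{and}\qquad \frac{m}{1+\kappa}\Big(\big((1+\kappa)\tilde\eta+\kappa P\big)^2+R^2\Big).$$
For $\tau$ in the interior of $I(\xi)$, the form is therefore coercive on $\mathcal H_0$. Its minimizer with given traces is the decaying solution of (2), so (15) gives the claim. The endpoints follow by continuity. ∎

The next lemma explains why a single scalar decides stability.

**Lemma 7.** If $\tau\in I(\xi)$ and $S(i\tau,\xi)\ge0$, then $M(i\tau)\ge0$.

*Proof.* Suppose first that $\gamma>0$, and scale so that $\gamma=1$. By (16), it suffices to show that $M$ has at least two positive eigenvalues. If $P=0$, its upper left block is $\operatorname{diag}(1+\zeta_+,1+\zeta_-)>0$, and we are done.

Let $P\ne0$. The map $t\mapsto t-P^2/t$ increases from $(0,\infty)$ onto $\mathbb R$. Define $t_\pm>0$ by
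$$t_\pm-P^2/t_\pm=r_\pm^2+P^2-1 .$$
Then $t_\pm>P^2$.

We claim that $\zeta_\pm\ge-1/(1+t_\pm)$. This is clear if $\kappa\ge0$. Otherwise write $\kappa=-1/(1+t')$ with $t'>0$. Then
$$0\le R^2=\frac{t'}{(1+t')^2}\Big(t'-\frac{P^2}{t'}-(r^2+P^2-1)\Big).$$
So $t'\ge t$, and $\zeta=\kappa/(1+R)\ge\kappa\ge-1/(1+t)$.

By (22), $M\ge M_*$, where $M_*$ is obtained by setting $\zeta_\pm=-1/(1+t_\pm)$. We have
$$S_0=-(t_++t_-)\,\frac{t_+t_--P^2}{t_+t_-}.$$
Hence (16) and (21) give
$$(1+t_+)(1+t_-)\det M_*=S_0(t_+t_--P^2)-(2G-S_0)(t_++t_-)<0 .$$
Also $(M_*)_{11}=(t_+-P^2)/(1+t_+)>0$. Thus $M_*$ has signature $(+,+,-)$, and $M$ has at least two positive eigenvalues.

Now suppose that $\gamma=0$. Then $R^2=\kappa((1+\kappa)r^2+P^2)\geq0$, so $\kappa_\pm\ge0$ and $\zeta_\pm\ge0$. Here $S=S_0(1-P^2\zeta_+\zeta_-)$ with $S_0<0$, so $P^2\zeta_+\zeta_-\ge1$. With $X_\pm=l_\pm\cdot V$,
$$V^*MV=\zeta_+|X_+|^2+\zeta_-|X_-|^2+\frac2P\operatorname{Im}(X_+\bar X_-)\ge0 .\qquad∎$$

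**Lemma 8.** Let $\tau\ne0$ and $M(i\tau)V=0$ with $V\ne0$. Let $U$ be the solution of (13) with traces $V$ and data in $\mathbb E_\pm$. Then either $\gamma>0$ and $\tau\in I(\xi)$, or $\gamma=0$ and $U\notin H^1$.

*Proof.* On $x>0$, call a multiple of $(\nu_+-\omega,\,r_+)e^{-\nu_+x}$ a *pressure wave*. On $x<0$, use $(-(\nu_-+\omega),\,r_-)e^{\nu_-x}$. Here $\nu_\pm=(R_\pm\pm\kappa_\pm\omega)/(1+\kappa_\pm)$. For the first wave,
$$\kappa D(0)=\kappa\big(r^2-(\nu-\omega)^2\big)=\nu^2-\gamma^2,\qquad -\Theta(0)=(\gamma^2-\omega\nu,\;\nu r). \tag{23}$$

*Step 1: if $U$ is a pressure wave on both sides and $R_\pm$ are real, then $\gamma^2=r_+r_->0$.* We have $w\neq0$, so normalize $w=1$. Then
$$b_+=\frac{R_+-iP}{(1+\kappa_+)r_+},\qquad b_-=-\frac{R_-+iP}{(1+\kappa_-)r_-},\qquad -[\Theta_2]=\nu_++\nu_-=r_+b_+-r_-b_- .$$
The third row of $MV=0$, written as in (17), gives $[r](b_++b_-)=0$. Taking imaginary parts gives $P=0$. The first row and (23) now give $\gamma^2/r_+=r_-$.

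*Step 2: $\gamma=0$.* The only nonzero decaying solutions on a half-line are pressure waves with $R>0$. If such a solution vanishes on one side, then $w=0$ and it vanishes on both. So $U\in H^1$ would contradict Step 1.

*Step 3: $\gamma^2<0$ is impossible.* By (13),
$$(\bar U\cdot\Theta)'=|U'|^2+\gamma^2|U|^2+\kappa|D|^2 \tag{24}$$
is real. So $\operatorname{Im}(\bar U\cdot\Theta)$ is constant on each half-line.

Take $x>0$ and $\kappa\ne0$. If $\nu^2=\gamma^2$, then $\nu$ is imaginary, which contradicts (23). By continuity from $\operatorname{Re}\lambda>0$, $U$ is annihilated by $(\partial_x+\gamma)(\partial_x+\nu)$. Hence
$$U=U^Se^{-\gamma x}+U^Pe^{-\nu x}.$$
By (13), the first term has $D=0$ and the second is a pressure wave. If $\kappa=0$, take $U^P=0$.

The first term has $-\Theta=\gamma U$. If $R\in i\mathbb R$, then (23) shows that the second term has $-\bar U\cdot\Theta=R|U^P|^2$. If $R>0$, the second term decays. Averaging over $x\in(0,\infty)$ removes the cross terms and gives
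$$-\operatorname{Im}(\bar U\cdot\Theta)=\operatorname{Im}\gamma\,|U^S|^2+\operatorname{Im}R\,|U^P|^2 .$$

The terms of (17) that contain neither $\Theta$ nor $\hat\varepsilon$ form a Hermitian matrix. Therefore
$$0=\operatorname{Im}V^*MV=\sum_\pm\big(\operatorname{Im}\gamma\,|U_\pm^S|^2+\operatorname{Im}R_\pm|U_\pm^P|^2\big).$$
Every nonzero term has the sign of $\tau$, so $U^S_\pm=0$. Then $w\ne0$, both $U_\pm^P$ are nonzero, and $R_\pm$ are real. This contradicts Step 1.

*Step 4: $\gamma>0$.* Suppose that $R_+$ is not real; the case of $R_-$ is the same. A nonreal $R$ requires $\kappa<0$, and then $\operatorname{Im}\zeta$ has the sign of $\tau$. The imaginary part of (22) gives $l_+\cdot V=0$. It also gives $l_-\cdot V=0$ if $R_-$ is not real.

Put $\zeta=\zeta_-$ if $R_-$ is real, and $\zeta=0$ otherwise. Then $V$ remains in the kernel when $(\zeta_+,\zeta_-)$ is replaced by $(t,\zeta)$, for any $t$. By (16),
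$$S_0+2\gamma G\zeta=0,\qquad -gS_0\zeta+2\gamma G(1+2\gamma\zeta)=0 .$$
Hence $G\big((1+\gamma\zeta)^2+P^2\zeta^2\big)=0$. So $G=S_0=0$, which contradicts (21). ∎

**Lemma 9.** Let $|\xi|=1$. There is $\tau\ne0$ for which $M(i\tau)$ has a nonzero kernel vector $V=(b,b,w)$ if and only if (E1) or (E2) holds. If $\gamma>0$ at such a $\tau$, then $P=0$ and $V$ is a multiple of a real vector.

*Proof.* Put $X_\pm=l_\pm\cdot V$ and $f_\pm=\zeta_\pm X_\pm$. The system $MV=0$ reads
$$\begin{aligned}(\gamma-\omega)b-r_-w+(\gamma+\omega)f_+&=0,\\ (\gamma+\omega)b+r_+w+(\gamma-\omega)f_-&=0,\\ (r_+-r_-)b+2\gamma w-r_+f_++r_-f_-&=0.\end{aligned} \tag{25}$$
By Lemma 8 there are two cases.

*Case $\gamma>0$, $\tau\in I(\xi)$.* Here $\zeta_\pm$ are real. Put $z=\gamma+iP$. Eliminating $f_\pm$ from (25) gives $(r_+\bar z-r_-z)b+Gw=0$. The coefficient of $b$ is nonzero because $r_+\ne r_-$. So, up to a common factor,
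$$b=G,\qquad w=r_-z-r_+\bar z,\qquad f_+=r_-^2-\bar z^2,\qquad f_-=r_+^2-z^2,$$
$$X_+=\bar z(g+r_+^2)-2\gamma r_+r_-,\qquad X_-=z(g+r_-^2)-2\gamma r_+r_- .$$
A kernel vector exists exactly when these values satisfy $f_\pm=\zeta_\pm X_\pm$.

Suppose $P\ne0$. The imaginary part of $f_+=\zeta_+X_+$ gives
$$2\gamma+(g+r_+^2)\zeta_+=0 .$$
In particular $\kappa_+\ne0$. Squaring $\zeta R=\kappa-\gamma\zeta$ and dividing by $\kappa$ gives
$$\kappa(1-r^2\zeta^2)=\zeta\big(2\gamma+(g+r^2)\zeta\big).$$
Hence $r_+|\zeta_+|=1$, that is, $2\gamma r_+=\gamma^2+P^2+r_+^2$. This is impossible.

So $P=0$, and $V$ is a multiple of a real vector. The conditions become
$$\gamma\zeta_\pm\big(\gamma^2-r_\mp^2+[r]^2\big)=r_\mp^2-\gamma^2 .$$
After division by $1+\gamma\zeta_\pm$, they are (E1).

*Case $\gamma=0$.* Here $\tau=\pm\sqrt m$. If $P=0$, then (25) gives successively $w=0$, $f_\pm=0$ and $b=0$.

Let $P\ne0$. The third equation of (25) then follows from the first two, and $(b,w)\mapsto(X_+,X_-)$ is invertible. The first two equations are $X_-=\omega\zeta_+X_+$ and $X_+=-\omega\zeta_-X_-$. They have a nonzero solution exactly when $P^2\zeta_+\zeta_-=1$.

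Now $\zeta$ is positive if $\kappa>0$, zero if $\kappa=0$, and a positive multiple of $i\operatorname{sgn}\tau$ if $\kappa<0$. So both $\kappa_\pm$ must be positive. Since $\zeta^2=\kappa/(P^2+(1+\kappa)r^2)$, the condition is (E2). ∎

## 6. Proof of Theorem 1

When $sp\neq0$, the determinant need not be real for real $\lambda$, so the intermediate value theorem does not give an unstable root. The following lemma replaces it.

**Lemma 10.** Let $\xi\ne0$, $\varepsilon\ge0$ and $S(0,\xi)<0$. Then, for some $\lambda\ne0$ with $\operatorname{Re}\lambda\ge0$, the problem (2)–(3) has a nonzero in-plane solution $u\in\mathcal H$ with data in $\mathbb E_\pm$ and $Q(u)\le0$.

*Proof.* For $0<\delta\le1$ put $M^\delta=M_\varepsilon+\delta\lambda\,\mathrm{Id}$. This matrix is invertible at $\lambda=0$ by (16), and on the rest of $i\mathbb R$ by (19). By (18), it is invertible for large $|\lambda|$, uniformly in $\delta$.

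Suppose that it is invertible throughout $\operatorname{Re}\lambda>0$. Then $\Psi=\lambda(M^\delta)^{-1}$ is bounded and holomorphic there, and continuous up to the axis. By (19), its Hermitian part is nonnegative on the axis. By the minimum principle for bounded harmonic functions, its Hermitian part is nonnegative everywhere.

The same then holds for $M^\delta(\lambda)$ at real $\lambda>0$. Letting $\lambda\to0$ gives $M(0)\ge0$. This contradicts $\det M(0)<0$.

So there are bounded $\lambda_\delta$ with $\operatorname{Re}\lambda_\delta>0$ and unit vectors $V_\delta$ such that $M^\delta(\lambda_\delta)V_\delta=0$. Let $u_\delta$ be the decaying in-plane solution of (2) with traces $V_\delta$. By (15), $B_{\lambda_\delta}(u_\delta)=-m\delta\lambda_\delta$. So (10) gives $Q(u_\delta)\le0$, and (12) shows that $u_\delta$ is bounded in $H^1$.

Along a sequence $\delta\to0$ we have $\lambda_\delta\to\lambda$, $V_\delta\to V$ and $u_\delta\rightharpoonup u$. Then $|V|=1$ and $M_\varepsilon(\lambda)V=0$, so $\lambda\ne0$. The Cauchy data converge by Lemma 4. Hence $u$ solves (2)–(3), with data in $\mathbb E_\pm$. Lower semicontinuity gives $Q(u)\le0$. ∎

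We now prove the theorem. By homogeneity, $M_\varepsilon(\lambda,0)=\lambda M_\varepsilon(1,0)$, so there are no zeros with $\xi=0$. We may take $|\xi|=1$.

**Part (a).** If $S(0,\xi)\ge0$, then Lemmas 6 and 7 give $Q\ge0$ on in-plane functions. By (10), there is no zero with $\operatorname{Re}\lambda>0$.

Now let $S(0,\xi)<0$. Suppose first that $sp=0$. For real $\lambda\ge0$, the matrix $M_\varepsilon$ is Hermitian if $s=0$ and real if $p=0$. Its determinant is therefore real. It is negative at $0$, and positive for large $\lambda$ by (18). So there is a real unstable root.

Suppose next that $\varepsilon>0$. Take $\lambda$ and $u$ from Lemma 10, and assume $\lambda=i\tau$. By (20) and Lemmas 8 and 9, we have $\phi=0$, $\gamma>0$, $\tau\in I(\xi)$ and $\omega=0$, and we may take $V$ real. Then (13) and its Cauchy data are real, so $U$ is real. Therefore $\Gamma(u)=2s^2\tau\|u\|^2/m$. Now $B_{i\tau}(u)=0$ gives
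$$Q(u)=\tau^2(1+2s^2/m)\|u\|^2>0,$$
a contradiction. Hence $\operatorname{Re}\lambda>0$.

**Part (b).** Suppose that $S(i\tau,\xi)\ge0$ for some $\tau\in I(\xi)$. Lemmas 6 and 7 give $B^0_{i\tau}\ge0$ on in-plane functions, and (11) excludes unstable zeros.

Suppose instead that $S(i\tau,\xi)<0$ on all of $I(\xi)$. Then Lemma 10 applies. If it gave $\lambda=i\tau$, Lemma 8 would give $\gamma>0$ and $\tau\in I(\xi)$. Then (16) would give $S(i\tau,\xi)=0$, which is excluded. So $\operatorname{Re}\lambda>0$.

**Part (c).** If $d\ge3$ or $\varepsilon=0$, Proposition 5 shows that the determinant vanishes where $\gamma=0$, that is, at $\lambda=\pm i\sqrt m$.

Let $d=2$ and $\varepsilon>0$. By (a) and (16), there is no zero with $\operatorname{Re}\lambda>0$ or $\lambda=0$ exactly when $S(0,\xi)>0$. By (20) and Lemma 9, there is no other imaginary zero exactly when (E1) and (E2) both fail. These conditions are invariant under $\xi\mapsto-\xi$. ∎

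## 7. Principal boundaries and examples

**Proof of Corollary 2.** When $\omega=0$ we have $2G=S_0+[r]^2$. For $\gamma>0$ and $R_\pm\geq0$, formula (6) then becomes
$$S=(1+\gamma\zeta_+)(1+\gamma\zeta_-)\Big(2\gamma^2-r_+^2-r_-^2+[r]^2(\chi_++\chi_-)\Big). \tag{26}$$
The same direction $\xi$ attains $\theta'_+$ and $\theta'_-$. In that direction, at $\lambda=0$, we have $r_\pm=\gamma\rho_\pm$, and the last factor of (26) is $\gamma^2\Sigma$.

We show that this direction is the worst one. Normalize $\xi$ by $|q(\xi)|=1$, so that $r_\pm$ are fixed. By (17), (24) and coercivity on $\mathcal H_0$, the number $V^*M(0)V$ is the minimum of
$$\int\big(|U'|^2+\gamma^2|U|^2+\kappa|D|^2\big)dx$$
over $U$ with traces $V$, plus a term independent of $\gamma$. So $M(0)$ is nondecreasing in $\gamma^2=\mu|\xi|^2/m$. The smallest $|\xi|$ occurs in the direction attaining $\theta'_\pm$. Lemma 7, (16) and Theorem 1(a) now give (a).

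For (b), condition (E2) fails because $P=0$. Say $r_+>r_-$. Subtracting the two equations in (E1) gives
$$\chi_+=\chi_--\frac{r_++r_-}{r_+-r_-}<0 .$$
This requires $h''(J_+)<0$, so (E1) fails too.

For (c), the conditions (7) are equivalent to
$$\rho_\pm\le1,\qquad L_\pm:=1-\rho_\mp^2+[\rho]^2\frac{\kappa_\pm}{1+\kappa_\pm}\ge0 .$$
On the other hand,
$$\Sigma=\sum_\pm\frac{L_\pm+\hat\nu_\pm(1-\rho_\mp^2)}{1+\hat\nu_\pm}.$$
Since $\rho_+\ne\rho_-$ and $\hat\nu_\pm>0$, this is positive. ∎

**Examples.** In $d=2$ take
$$F_\pm=\begin{pmatrix}J_\pm&0\\-p&1\end{pmatrix}.$$
Then $\theta=1$ and, for $\xi=e_2$, $r_\pm=J_\pm$. Choose $h$ with $[h']=-m[J]$ and $h''(J_\pm)=m\kappa_\pm$. The value of $[h]$ does not enter the linearized problem, so we choose it to satisfy the kinetic rule. Thus all parameter values allowed by (5) occur.

1. *Dissipation can destabilize.* Take $\mu=2$, $s=p=1$, $\kappa_\pm=0$, $J_-=\frac12$ and $J_+=\frac32$. Then $I=[-1,1]$ and
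$$S(i\tau)=-6\tau^2+4\tau-\tfrac12,\qquad S(0)=-\tfrac12,\qquad S(i/3)=\tfrac16 .$$
The boundary is weakly stable for $\varepsilon=0$ and strongly unstable for every $\varepsilon>0$.

2. *(E1) occurs with $S(0)>0$.* Take $s=p=0$ and $r_-<r_+<\gamma_0<1$. Choose $\tau$ so that $\gamma=\gamma_0$. As $\kappa$ ranges over $(-1,0)$, $\chi$ takes every negative value, so we can choose $\kappa_\pm$ to satisfy (E1). Then $S(i\tau)=0$ by (26). Lemmas 6 and 7 give $Q(u)\ge\tau^2\|u\|^2$, so $M(0)>0$.

3. *(E2) occurs with $S(0)>0$.* Take $s=0$, $\kappa_\pm=2$ and small $r_\pm$. Solve $4p^4=(p^2+3r_+^2)(p^2+3r_-^2)$. As $r_\pm\to0$ we have $p\to0$, and $S(0)$ tends to a positive limit.

## 8. Proof of Theorem 3

**Part (a).** If $Q\ge0$, then (10) excludes unstable modes.

Conversely, suppose that $Q$ takes a negative value for some $\xi$. Since $s=0$, the form $B_\lambda$ is Hermitian for real $\lambda>0$. It is coercive on $\mathcal H_0$. Minimizing it with prescribed traces defines a Hermitian form $H(\lambda)$ on the $(d+1)$-dimensional trace space, continuous in $\lambda$. The minimizers are the decaying solutions of (2).

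For small $\lambda$, $H(\lambda)$ has a negative eigenvalue. For large $\lambda$ it is positive definite, because $N_\pm(n)>0$ and $|u(0^\pm)|^2\le2\|u\|\|u'\|$. So $H(\lambda)$ has a nontrivial kernel for some $\lambda>0$. The corresponding minimizer is $B_\lambda$-orthogonal to all of $\mathcal H$. By the polarized form of (9), it satisfies (3).

**Part (b).** Suppose that $Q(u)<0$ for some $\xi\neq0$. We show that $W$ is not quasiconvex at $F_-$. The argument for $F_+$ is symmetric. Let $\bar y$ denote the unperturbed two-phase deformation.

*Step 1: a compactly supported variation lowers the energy of $\bar y$.* By density, we may take $u$ smooth up to $0^\pm$ and compactly supported. Take the real parts of $ue^{i\xi\cdot\mathbf x}$ and $\phi e^{i\xi\cdot\mathbf x}$. Multiply both by a cutoff $\vartheta(x'/L)$ in the tangential variables $x'$.

This gives real functions $\tilde u$ and $\tilde\phi$ with $[\tilde u]=-a\tilde\phi$. With $\nabla'$ the tangential gradient,
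$$\mathcal Q:=\int C\nabla\tilde u:\nabla\tilde u-2\int_{x_1=0}\tilde\phi\,[\sigma]:\langle\nabla'\tilde u\rangle=\tfrac12L^{d-1}\|\vartheta\|^2Q(u)+o(L^{d-1}).$$
Fix $L$ so large that $\mathcal Q<0$.

Choose $\psi\in C_c^\infty(\mathbb R^d)$ with $\psi(0,x')=\tilde\phi(x')$. Put $\Phi_t(\mathbf x)=\mathbf x+t\psi(\mathbf x)n$. For small $t$, define
$$y_t(\Phi_t(\mathbf x))=F_\pm\Phi_t(\mathbf x)+t\tilde u(\mathbf x)\qquad(\pm x_1>0).$$
The map $y_t$ is continuous because $[\tilde u]=-a\tilde\phi$. It equals $\bar y$ outside a compact set, and its gradient is $F_\pm+O(t)$.

After a change of variables, the energy increment is
$$t\int\big(W\partial_1\psi+\sigma:\nabla\tilde u\big)+t^2\int\Big(\tfrac12C\nabla\tilde u:\nabla\tilde u+\partial_1\psi\;\sigma:\nabla\tilde u-\partial_1\tilde u\cdot\sigma\nabla\psi\Big)+o(t^2).$$
The first integral equals $-\mathscr F\int\tilde\phi=0$. The last two terms of the second integral form a divergence in each half-space. They contribute
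$$-\int_{x_1=0}\tilde\phi\,[\sigma:\nabla'\tilde u]=-\int_{x_1=0}\tilde\phi\,[\sigma]:\langle\nabla'\tilde u\rangle,$$
since $\int\tilde\phi\,\nabla'\tilde\phi=0$. So the increment is $\frac12t^2\mathcal Q+o(t^2)$.

The determinant is affine, hence positive, on the segment from $F_-$ to $F_+$. Fix a compact convex neighborhood $\mathcal K\subset\{\det>0\}$ of that segment. Take $t$ small and rescale. We obtain a Lipschitz variation of $\bar y$, supported in the unit cube centered at $0$, that keeps the gradient in $\mathcal K$ and lowers the energy by some $\eta_0>0$.

*Step 2: insertion into a thin plate.* Put
$$E(F)=W(F)-W(F_-)-\sigma_-:(F-F_-).$$
The jump conditions give $E(F_\pm)=0$, and $E(F_-+H)=O(|H|^2)$.

Let $\ell$ and $1/\delta$ be positive integers. Let $0\le\vartheta_\ell\le1$ be smooth, equal to $1$ on $[-\ell,\ell]^d$, and supported in $[-\ell-1,\ell+1]^d$. Set
$$\varphi(\mathbf x)=a\,\vartheta_\ell(\mathbf x)\min\{\max\{x_1,0\},\delta\}.$$
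For small $\delta$ we have $F_-+\nabla\varphi\in\mathcal K$. Outside the slab $0<x_1<\delta$, $\nabla\varphi=O_\ell(\delta)$. Inside the slab, $F_-+\nabla\varphi=F_+$ when $|x'|_\infty<\ell$, and $\nabla\varphi=0$ when $|x'|_\infty>\ell+1$. Hence
$$\int E(F_-+\nabla\varphi)\le c_1\ell^{d-2}\delta+O_\ell(\delta^2),$$
with $c_1$ independent of $\ell$.

Along the face $x_1=0$, insert $(2\ell/\delta)^{d-1}$ disjoint copies of the variation from Step 1, each scaled by $\delta$. The resulting compactly supported Lipschitz map $\tilde\varphi$ satisfies
$$\int\big(W(F_-+\nabla\tilde\varphi)-W(F_-)\big)\le\big(c_1\ell^{d-2}-(2\ell)^{d-1}\eta_0\big)\delta+O_\ell(\delta^2).$$
This is negative if we first take $\ell$ large and then $\delta$ small.

Since $\mathcal K$ is convex, mollifying $\tilde\varphi$ keeps the deformation gradient in $\mathcal K$. By dominated convergence, a fine enough mollification preserves the strict inequality. So $W$ is not quasiconvex at $F_-$. Together with part (a), this proves (b). ∎
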